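\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\title{Weakly Secure Summation with Arbitrary Pairs\\ of Security and Colluding Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In weakly secure summation, a server computes the sum of $K$ inputs while specified sets of inputs stay hidden from specified coalitions. Li, Zhao, and Sun found the optimal key rate, through a linear program, when every listed input set is protected from every listed coalition. They left open the model in which each pair of an input set and a coalition is specified individually. We characterize the optimal key rate for every family of pairs and every finite field. It is the infimum of an entropy ratio over zero-sum random vectors, and perfect security with a fixed-length key costs no more than vanishing leakage rate with a key measured by entropy. We also prove that no computable linear program can replace this formula. Already with two protected users, the optimal rate depends on the characteristic of the field, and it is undecidable whether it equals a given integer.
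\end{abstract}

\section{Introduction}
This work concerns the amount of randomness needed for information theoretic secure summation \cite{ZS}. Each of $K$ users masks an input $W_k$ with a key $Z_k$ and sends one message to a server, which must recover $W_1+\cdots+W_K$. Hiding everything except the sum takes $K-1$ key symbols per input symbol. Li, Zhao, and Sun \cite{LZS} determined how far this cost falls when only the input sets in one list must be hidden from the coalitions in a second list. Their theorem covers the \emph{product model}, where all combinations from the two lists are imposed. They asked about the \emph{individual pair model}, where different users may fear different coalitions.

Later work has carried the product model to decentralized networks \cite{LZC} and to multiple servers \cite{LZHC}. Other extensions treat vector linear functions \cite{YS} and controlled leakage \cite{CKY}. To our knowledge, the individual pair model has remained open.

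Our main result is a characterization of the optimal key rate for all families of pairs (Theorem~\ref{thm:main}). The converse is short. The difficulty is achievability: an arbitrary, possibly nonlinear, source must be turned into keys that are \emph{exactly} independent, sum exactly to zero, and take few joint values. Hashing gives only approximate independence, and repairing one security constraint disturbs the others. We show that the constraints can be repaired one after another at negligible cost.

The formula is an infimum over unbounded block lengths, whereas the answer in \cite{LZS} is a finite linear program. Our second result (Theorem~\ref{thm:two}) shows that no such program can be computed in general. Two protected users suffice to encode whether a matroid can be approximated by subspace arrangements, and this is undecidable. One protected user is covered by \cite{LZS}, so the threshold is sharp.

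The use of matroids to build coding problems is well established \cite{DFZ,BKL}. Our undecidability argument adapts that of K\"uhne and Yashfe \cite{KY}; see also \cite{Yashfe}. The converse of Theorem~\ref{thm:two} uses the chain-rule weights of \cite{LZS} and the entropic polynomial Freiman--Ruzsa theorem \cite{GGMT1,GGMT2}.

\section{Problem Statement and Definitions}
Fix $K\ge2$ and a field $\F_q$ of characteristic $p$. Entropies and logarithms are in base $q$. For $A\subseteq[K]$, write $Y_A=(Y_k)_{k\in A}$ and $Y(A)=\sum_{k\in A}Y_k$.

Apart from the security constraint, the model is that of \cite{LZS}. The inputs $W_k$ are independent and uniform on $\F_q^L$. The source key $Z_\Sigma$ is a random variable with values in $\F_q^{L_{Z_\Sigma}}$, independent of the inputs, whose distribution is chosen by the designer. Each key $Z_k$ is a function of $Z_\Sigma$, and each message $X_k$ is a function of $(W_k,Z_k)$. Let $X=X_{[K]}$. Given an arbitrary family $\cP$ of pairs $(\cS,\cT)$ of subsets of $[K]$, we require
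\begin{align}
\text{[Correctness]}\quad& H\big(W([K])\mid X\big)=0,\label{corr}\\
\text{[Security]}\quad& I\big(W_\cS;X\mid W([K]),W_\cT,Z_\cT\big)=0,\qquad\forall(\cS,\cT)\in\cP.\label{sec}
\end{align}
The optimal key rate $R^*$ is the infimum of $L_{Z_\Sigma}/L$ over all such schemes.

We also consider a relaxed rate $\widetilde R^*$. It is the infimum of all $R$ such that, for every $\epsilon>0$, some scheme has $H(Z_\Sigma)\le RL$ and has the left sides of (\ref{corr}) and (\ref{sec}) at most $\epsilon L$. Clearly $\widetilde R^*\le R^*$.

\subsection{Auxiliary Definitions}
The mutual information in (\ref{sec}) is unchanged if we replace $\cS$ by $\cS\setminus\cT$. If $\cS\cup\cT=[K]$, it is also unchanged when one further element of $\cS$ is deleted, because the sum determines the deleted input from the others. Pairs with $\cS=\emptyset$ can be dropped. We therefore assume that
\begin{equation}\label{reduced}
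\cS\ne\emptyset,\qquad\cS\cap\cT=\emptyset,\qquad\cS\cup\cT\ne[K]
\end{equation}
for all pairs, and that $\cP\neq\emptyset$, since otherwise $R^*=0$.

\begin{definition}[Elementary Pairs $\cE$]
$\cE=\big\{(s,(\cS\cup\cT)\setminus\{s\}):(\cS,\cT)\in\cP,\ s\in\cS\big\}$.
\end{definition}

\begin{definition}[Entropy Ratio $\rho$]
Define
\begin{equation}\label{rho}
\rho=\inf\ \frac{H(Y_1,\dots,Y_K)}{\min_{(s,\cU)\in\cE}H(Y_s\mid Y_\cU)},
\end{equation}
where the infimum is over all $\ell\ge1$ and all jointly distributed $Y_1,\dots,Y_K\in\F_q^\ell$ with $Y_1+\cdots+Y_K=0$ for which the denominator is positive.
\end{definition}

The uniform zero-sum vector shows that $\rho\le K-1$.

\begin{example}\label{ex}
Let $K$ be a multiple of $4$. Split the users into two equal groups, and protect each user from the whole opposite group.
\end{example}

In Example~\ref{ex}, users $s,s'$ in opposite groups give $H(Y_{[K]})\ge H(Y_{s'})+H(Y_s|Y_{s'})$, so $\rho\ge2$. For equality, take independent uniform symbols $A,B$ and assign $A,-A,A,-A,\dots$ to one group and $B,-B,B,-B,\dots$ to the other.

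\begin{definition}[Almost Multilinear Matroid \cite{KY}]
A matroid on $E$ is almost multilinear over $\F_p$ if its rank function is a limit of positive multiples of functions $C\mapsto\dim\sum_{e\in C}V_e$, where the $V_e$ are subspaces of a finite-dimensional space over $\F_p$.
\end{definition}

\section{Result}
\begin{theorem}\label{thm:main}
For every $K$, every finite field, and every family of pairs $\cP$,
\[
R^*=\widetilde R^*=\rho .
\]
Rates arbitrarily close to $\rho$ are achieved, with zero error and perfect security, by messages $X_k=W_k+Z_k$.
\end{theorem}

Thus $R^*=2$ in Example~\ref{ex}. The smallest product model containing its constraints has rate $K/2+1$ by \cite[Theorem 1]{LZS}, so passing to the product model can lose an unbounded factor.

The zero-sum condition disappears if one user is unconstrained. Let $\overline{\Gamma^*_n}$ be the closure of the set of entropy functions of $n$ finite random variables. It is a convex cone \cite{ZY}.

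\begin{corollary}\label{cor:helper}
If User $K$ occurs in no pair, then for every $q$,
\[
R^*=\min\big\{h([K-1]):\ h\in\overline{\Gamma^*_{K-1}},\ \ h(\cU\cup\{s\})-h(\cU)\ge1\ \ \forall(s,\cU)\in\cE\big\}.
\]
\end{corollary}

We say that $\cP$ has \emph{two protected users} if there are users $u,v$ such that every security set is $\{u\}$ or $\{v\}$.

\begin{theorem}\label{thm:two}
From a matroid $\mathsf M$ of positive rank on a set $E$, one can compute a family $\cP$ with two protected users such that, for every $q$,
\[
R^*\ge4|E|+8,
\]
with equality if and only if $\mathsf M$ is almost multilinear over $\F_p$.
\end{theorem}

\begin{corollary}\label{cor:hard}
\begin{enumerate}
\item[(a)] For each fixed $q$, no algorithm decides whether $R^*$ equals a given integer, even with two protected users. In particular, no algorithm turns $\cP$ into a finite rational linear program of value $R^*$.
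\item[(b)] There is a family with two protected users for which $R^*$ depends on $p$.
\item[(c)] For each $q$, there is a family with $K=8$ for which the infimum rate of $\F_q$-linear schemes (uniform source key, linear keys and messages) exceeds $R^*$.
\end{enumerate}
\end{corollary}

By \cite{LZS}, none of these phenomena occurs in the product model. That model includes every family with one protected user, since under (\ref{reduced}) security against $\cT$ implies security against its subsets.

\section{Converse Proof of Theorem \ref{thm:main}}\label{sec:converse}
We prove $\widetilde R^*\ge\rho$. The idea is that, once the messages are fixed, the inputs themselves behave like keys.

Take a scheme with $H(Z_\Sigma)\le RL$ that satisfies (\ref{corr}) and (\ref{sec}) up to $\epsilon L$, and write $Z=Z_{[K]}$. Since $W_{[K]\setminus\{k\}}$ is independent of $(W_k,X_k,Z)$,
\[
H(W_k\mid X_k,Z)=H(W_k\mid X_k,Z,W_{[K]\setminus\{k\}})\le H(W([K])\mid X)\le\epsilon L.
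\]
Set $Y_k=W_k$ for $k<K$ and $Y_K=W_K-W([K])$. This vector is zero-sum, and
\begin{equation}\label{c1}
H(Y_{[K]}\mid X)\le H(Z)+\sum_kH(W_k\mid X_k,Z)\le(R+K\epsilon)L.
\end{equation}
By (\ref{reduced}), $W_\cS$ is independent of $(W([K]),W_\cT,Z_\cT)$. Hence $H(W_\cS\mid X,W([K]),W_\cT)\ge(|\cS|-\epsilon)L$, and every $(s,\cU)\in\cE$ satisfies
\begin{equation}\label{c2}
H(Y_s\mid Y_\cU,X)\ge H(W_s\mid W_\cU,W([K]),X)\ge(1-\epsilon)L.
\end{equation}
Apply the definition of $\rho$ to the law of $Y_{[K]}$ given $X=x$. As each $Y_s$ has at most $L$ symbols of entropy,
\[
H(Y_{[K]}\mid X=x)\ge\rho\min_{\cE}H(Y_s\mid Y_\cU,X=x)\ge\rho\Big(L-\sum_{\cE}\big(L-H(Y_s\mid Y_\cU,X=x)\big)\Big).
\]
Averaging over $x$ and using (\ref{c1}) and (\ref{c2}) gives $R+K\epsilon\ge\rho(1-|\cE|\epsilon)$. Let $\epsilon\to0$.

\section{Achievability Proof of Theorem \ref{thm:main}}
We first build the zero-sum condition into the notation. Let $\V=\F_q^K/\langle(1,\dots,1)\rangle$, and let $e_k\in\V$ be the image of the $k$th unit vector. Any $K-1$ of the $e_k$ are linearly independent. For $G=\F_q^\ell$, a zero-sum vector $z\in G^K$ is the same as a linear map $z\in\Hom(\V,G)$ with $z(e_k)=z_k$.

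A \emph{key distribution} is a probability distribution $\mu$ on $\Hom(\V,G)$ for some $\ell$. Its \emph{rate} is $\ell^{-1}\log|\supp\mu|$. For a subspace $\alpha$, the \emph{marginal} $\mu_\alpha$ is the image of $\mu$ under restriction to $\alpha$. We use the same notation for signed measures, and identify $\Hom(\alpha,G)^n$ with $\Hom(\alpha,G^n)$.

For $(s,\cU)\in\cE$, let $\alpha_{s,\cU}$ be the span of the $e_k$ with $k\in\cU\cup\{s\}$. Let $\lambda_{s,\cU}:\alpha_{s,\cU}\to\F_q$ be the coefficient of $e_s$. A \emph{test} is a pair $(\alpha,\lambda)$ where $\alpha$ is a subspace of some $\alpha_{s,\cU}$ and $\lambda=\lambda_{s,\cU}|_\alpha\ne0$. For $g\in G$, let $\lambda g\in\Hom(\alpha,G)$ be the map $a\mapsto\lambda(a)g$.
\begin{itemize}
\item $\mu$ \emph{passes} the test $(\alpha,\lambda)$ if $\mu_\alpha(x+\lambda g)=\mu_\alpha(x)$ for all $x,g$.
\item $\mu$ is \emph{$\Lambda$-balanced} if $\mu_\alpha(x+\lambda g)\le\Lambda\mu_\alpha(x)$ for all tests and all $x,g$.
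\end{itemize}
Passing $(\alpha_{s,\cU},\lambda_{s,\cU})$ says that $Z_s$ is uniform given $Z_\cU$. It suffices to check balance on these tests, as the other inequalities follow by summation.

Three operations preserve every passed test: taking the power $\mu^{\otimes n}$, adding independent zero-sum noise, and applying one surjective linear map $G\to G'$ to all keys. The first turns $\Lambda$-balance into $\Lambda^n$-balance. The other two preserve $\Lambda$-balance.

List the finitely many tests in order of nondecreasing $\dim\alpha$. We will prove the following lemma by induction on $j$.

\begin{lemma}\label{lem:induct}
For every $j\ge0$ and every $\eta>0$, there is a $(1+\eta)$-balanced key distribution of rate at most $\rho+\eta$ that passes the first $j$ tests.
\end{lemma}

\subsection{Approximately Secure Keys}
\begin{lemma}\label{lem:smooth}
Let $0<\eta\le1$. Suppose a key distribution satisfies $\Pr(Z_s=g\mid Z_\cU=x)\le\Lambda q^{-\ell}$ for all $(s,\cU)\in\cE$, all $g$, and all $x$ of positive probability. Then it can be made $(1+\eta)$-balanced by adding independent zero-sum noise with at most $(C\Lambda\ell)^{K^2}$ values, where $C=C(K,q,\eta)$.
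\end{lemma}

\begin{proof}
Draw $g_1,\dots,g_J$ independently and uniformly from $G$. For fixed $(s,\cU,x,g)$, the quantities $q^\ell\Pr(Z_s=g-g_i\mid Z_\cU=x)$ are independent, lie in $[0,\Lambda]$, and have mean $1$. By the Chernoff bound, their average is outside $1\pm\eta/3$ with probability at most $2e^{-J\eta^2/(27\Lambda)}$. There are at most $K2^Kq^{K\ell}$ choices of $(s,\cU,x,g)$. So some list of length $J\le C\Lambda\ell$ works for all of them.

For each ordered pair $(k,l)$ of distinct users, draw an independent uniform entry $N_{kl}$ of this list, add it to $Z_k$, and subtract it from $Z_l$. Given $(s,\cU)$, pick $r\notin\cU\cup\{s\}$. Condition on the old $Z_\cU$ and on all noise except $N_{sr}$. The new $Z_\cU$ is then fixed, and the new $Z_s$ takes each value with probability $(1\pm\eta/3)q^{-\ell}$. Finally, $(1+\eta/3)/(1-\eta/3)\le1+\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:induct} for $j=0$]
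Choose $Y_k\in\F_q^{\ell_0}$ whose ratio $H/h$ in (\ref{rho}) is close to $\rho$, where $H$ is the numerator and $h$ the denominator. By continuity we may assume rational probabilities. For large $n$ divisible by their denominators, let $Y^{(n)}$ be uniform on the sequences of length $n$ of this exact joint type. It has at most $q^{nH}$ values. Given $Y^{(n)}_\cU$, the variable $Y^{(n)}_s$ is uniform on a conditional type class $A$. We can choose an integer $\ell=nh-O(\log n)$ such that all these classes satisfy $|A|\ge q^\ell$.

Let $M:\F_q^{\ell_0n}\to\F_q^\ell$ be a uniformly random linear map, and fix $t$. At most $2^tq^{t^2}|A|^r$ tuples in $A^t$ span a space of dimension $r$. Each is mapped to $(g,\dots,g)$ with probability at most $q^{-\ell r}$. Summing over $r\le t$ gives
\[
\E\,|A\cap M^{-1}(g)|^t\le C_t\,(|A|q^{-\ell})^t,
\]
with $C_t$ independent of $n$. Hence $|A\cap M^{-1}(g)|>q^{\epsilon n}|A|q^{-\ell}$ has probability at most $C_tq^{-\epsilon nt}$. There are $q^{O(n)}$ pairs $(A,g)$. For any $\epsilon>0$, taking $t$ and then $n$ large gives an $M$ that avoids all these events.

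The zero-sum keys $Z_k=MY_k^{(n)}$ now satisfy the hypothesis of Lemma~\ref{lem:smooth} with $\Lambda=q^{\epsilon n}$. After the noise is added, the rate is at most $(H+K^2\epsilon)/h+o(1)$.
\end{proof}

\subsection{Sums of Tensor Powers of Conditional Expectations}
To remove the remaining error, we will solve linear equations for a correction to the key distribution. The next lemma bounds the solution pointwise, so that the probabilities stay positive. Sums of tensor powers of subspaces were studied under angle conditions in \cite{Fesh}. Here the subspaces may intersect arbitrarily.

\begin{lemma}\label{lem:tensor}
Let $P_1,\dots,P_m$ be conditional expectation operators on a finite probability space in which every point has positive mass. Put $\Phi_N=\sum_jP_j^{\otimes N}$. Then, uniformly over $f$ in the range of $\Phi_N$,
\[
\|f\|_\infty\le e^{o(N)}\|\Phi_Nf\|_\infty .
\]
\end{lemma}

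\begin{proof}
We first prove a claim about arbitrary orthogonal projections $P_1,\dots,P_m$ on a finite-dimensional Euclidean space:
\begin{quote}
The closure $\Sigma$ of $\bigcup_N\operatorname{spec}\Phi_N$ is countable, and $\Sigma\setminus\{0\}$ is bounded away from $0$.
\end{quote}
We use induction on $m$, the case $m=1$ being clear. Splitting off the common range of the $P_j$ in each tensor factor decomposes $\Phi_N$ into a scalar block $m$ and copies of the corresponding operators, of orders $1,\dots,N$, on the orthogonal complement. So we may assume that the common range is zero. Then $\sum_j(1-P_j)$ is positive definite.

Write $Q_j=P_j^{\otimes N}$. For a self-adjoint $a$, let $\bar a=\frac1N\sum_ia^{(i)}$, where $a^{(i)}$ acts on factor $i$. Then
\[
(1-Q_l)\,\bar a\,Q_l=\frac1N\sum_{i=1}^NP_l^{\otimes(i-1)}\otimes(1-P_l)aP_l\otimes P_l^{\otimes(N-i)}.
\]
The summands have mutually orthogonal ranges. Together with the adjoint identity, this gives $\|[\bar a,Q_l]\|\le2\|a\|/\sqrt N$.

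Let $x_j=\overline{1-P_j}$ and $x=\sum_jx_j$. The inverse of $x$ is bounded uniformly in $N$, and $[x^{-1},Q_l]=-x^{-1}[x,Q_l]x^{-1}$. Thus the operators $E_j=x^{-1}x_j$ satisfy
\begin{equation}\label{unity}
\sum_jE_j=1,\qquad E_jQ_j=0,\qquad\|E_j\|=O(1),\qquad\|[E_j,Q_l]\|=O(N^{-1/2}).
\end{equation}

\emph{Countability.} Let $\Phi_Nf=\theta f$ with $\|f\|=1$. Some $j$ has $\|E_jf\|\ge1/m$, and (\ref{unity}) gives
\[
(\Phi_N-Q_j)E_jf=\theta E_jf+O(N^{-1/2}).
\]
So $\theta$ is within $O(N^{-1/2})$ of the set $\Sigma^{(j)}$ obtained by omitting $P_j$. Hence $\Sigma\subseteq\bigcup_N\operatorname{spec}\Phi_N\cup\bigcup_j\Sigma^{(j)}$, which is countable.

\emph{Gap at zero.} On the external orthogonal sum of the ranges of the $Q_l$, define $\Psi g=\sum_lg_l$. Since $\Psi\Psi^*=\Phi_N$, the gap is equivalent to $\operatorname{dist}(g,\ker\Psi)=O(\|\Psi g\|)$ uniformly in $N$. Put $g^{(j)}=(Q_lE_jg_l)_l$. By (\ref{unity}), $\sum_jg^{(j)}=g$, the $j$th entry of $g^{(j)}$ is zero, and
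\[
\Psi g^{(j)}=E_j\Psi g+O(N^{-1/2}\|g\|).
\]
Applying the induction hypothesis to each $g^{(j)}$ and summing, we get
\[
\operatorname{dist}(g,\ker\Psi)=O\big(\|\Psi g\|+N^{-1/2}\|g\|\big).
\]
For $g\perp\ker\Psi$ and large $N$, the last term is absorbed into the left side. The remaining $N$ contribute finitely many eigenvalues. This proves the claim.

\emph{Passing to the supremum norm.} By the claim, $\Sigma^+=\Sigma\setminus\{0\}$ is a countable compact subset of $[c,m]$ for some $c>0$. List it as $\theta_1,\theta_2,\dots$, with repetitions if necessary. The continuous functions
\[
u_n(\theta)=\prod_{i\le n}\big(|\theta-\theta_i|/m\big)^{2^{-i}}
\]
decrease to $0$ on $\Sigma^+$, and do so uniformly by Dini's theorem. The polynomial $\pi(\theta)=\prod_{i\le n}(1-\theta/\theta_i)^{2^{n-i}}$ has degree $d=2^n-1$ and satisfies $|\pi|\le(mu_n/c)^d$ on $\Sigma^+$. So for any $\kappa>0$ we can choose $n$ with $|\pi|\le\kappa^d$ on $\Sigma^+$.

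Fix $\epsilon>0$, and let $\omega$ be the least point mass of the probability space. Choose $\kappa$ with $\kappa^\epsilon\le\sqrt\omega/2$, and put $k=\lceil\epsilon N/d\rceil$. For $f$ in the range of $\Phi_N$,
\[
\|\pi(\Phi_N)^kf\|_\infty\le\omega^{-N/2}\kappa^{dk}\|f\|_2\le\tfrac12\|f\|_\infty .
\]
Conditional expectations contract the supremum norm, so $\|\Phi_N\|_{\infty\to\infty}\le m$. Expanding the polynomial $1-\pi^k$, which has no constant term, gives
\[
\|f-\pi(\Phi_N)^kf\|_\infty\le(1+m/c)^{dk}\|\Phi_Nf\|_\infty .
\]
Therefore $\|f\|_\infty\le2(1+m/c)^{\epsilon N+d}\|\Phi_Nf\|_\infty$. Here $d$ does not depend on $N$, and $\epsilon$ is arbitrary.
\end{proof}

\subsection{Changing One Marginal}
Fix a key distribution $\mu$ and a nonzero subspace $\alpha\subseteq\V$. Call a signed measure on $\Hom(\alpha,G^r)$ \emph{pure} if its marginals on all proper subspaces of $\alpha$ vanish.

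For $n\ge t$, define a key distribution $\mu^{n,t}$ as follows. Sample from $\mu^{\otimes n}$ and choose $t$ of the $n$ positions uniformly at random. At each chosen position, add an independent uniform element of $\{z\in\Hom(\V,G):z|_\alpha=0\}$. The $\alpha$-marginal is still $\mu_\alpha^{\otimes n}$. Also
\begin{equation}\label{supp}
|\supp\mu^{n,t}|\le n^t|G|^{Kt}|\supp\mu|^n .
\end{equation}

\begin{lemma}\label{lem:extend}
There is $t=t(\mu,\alpha)$ such that the following holds for each fixed $n\ge t$. If $\sigma$ is pure and $|\sigma|\le\epsilon\,\mu_\alpha^{\otimes nN}$ pointwise, then there is a signed measure $\tilde\sigma$ on $\Hom(\V,G^{nN})$ with
\[
\tilde\sigma_\alpha=\sigma,\qquad\tilde\sigma_\gamma=0\ \text{ for all subspaces }\gamma\not\supseteq\alpha,\qquad|\tilde\sigma|\le e^{o(N)}\epsilon\,(\mu^{n,t})^{\otimes N}.
\]
The $o(N)$ term does not depend on $\sigma$ or $\epsilon$.
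\end{lemma}

\begin{proof}
We first decompose pure measures into local ones, by a Gr\"obner argument of the kind used in \cite{SS}. Order the alphabet $B=\supp\mu_\alpha$. The \emph{leading word} of a nonzero measure on $B^r$ is the lexicographically largest word in its support. Inserting a fixed letter at a fixed position preserves both purity and the lexicographic order.

By Higman's lemma \cite{Higman}, every set of words over a finite alphabet has finitely many minimal elements under the subsequence order. Let $t\geq 1$ bound the lengths of the minimal leading words of pure measures. The leading word of any nonzero pure measure on $B^r$ can then be cancelled by a measure of the form
\begin{equation}\label{local}
\tau\otimes\delta_x,\qquad\tau\text{ pure on }B^I,\quad I\subseteq[r],\quad|I|\le t,\quad x\in B^{[r]\setminus I},
\end{equation}
that has the same leading word. Repeating this, we write $\sigma$ as a sum of measures (\ref{local}), with $r=nN$.

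Next we extend each summand. Outside $I$, extend each letter of $x$ to a fixed point of $\supp\mu$. On $I$, spread the mass of each $y\in B^I$ uniformly over its extensions in $\Hom(\V,G^I)$. The result is supported in $\supp(\mu^{n,t})^{\otimes N}$. The restriction to $\gamma$ of a uniform extension of $y$ is uniform among the maps that agree with $y$ on $\alpha\cap\gamma$. So on $I$ the $\gamma$-marginal is a linear function of $\tau_{\alpha\cap\gamma}$, and it vanishes if $\gamma\not\supseteq\alpha$. Summing gives a measure with the required marginals and support.

It remains to control its size. Let $f$ be its density with respect to $(\mu^{n,t})^{\otimes N}$. Let $P_\gamma$ be conditional expectation given $z|_\gamma$ under $\mu^{n,t}$. The marginal conditions say that
\[
P_\alpha^{\otimes N}f=w:=\sigma/\mu_\alpha^{\otimes nN},\qquad P_\gamma^{\otimes N}f=0\quad(\gamma\not\supseteq\alpha).
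\]
Let $\Phi_N$ be the sum of all these projections. Its range is the sum of their ranges, so the conditions survive orthogonal projection of $f$ onto that range. After this projection $\Phi_Nf=w$, and Lemma~\ref{lem:tensor} gives $\|f\|_\infty\le e^{o(N)}\epsilon$.
\end{proof}

\subsection{Passing One More Test}
\begin{proof}[Proof of Lemma~\ref{lem:induct}, induction step]
Assume the lemma for $j-1$, and let $(\alpha,\lambda)$ be the $j$th test. Let $\eta'\in(0,1]$ be the desired accuracy. We choose parameters in the following order.
\begin{enumerate}
\item Fix a small $\theta>0$. By the Gilbert--Varshamov bound, there is $\delta>0$ such that $q$-ary linear codes of rate at least $1-\theta$ and relative distance at least $\delta$ exist at all large lengths.
\item Choose $0<\eta\le\theta$ with $8\eta^\delta\le1$. Let $\mu$, over $G=\F_q^\ell$, be given by the induction hypothesis with accuracy $\eta$.
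\item Take $t$ from Lemma~\ref{lem:extend}. By (\ref{supp}), choose $n\ge t$ so that $\mu^{n,t}$ has rate at most $\rho+2\theta$.
\item Let $N$ be large and put $r=nN$. Let $M$ be a $k\times r$ generator matrix of a code from step 1. View it as a surjection $G^r\to G^k$, with kernel $\mathcal K$.
\end{enumerate}
Since $\mathcal K$ consists of $\ell$ copies of the dual code, any fewer than $\delta r$ coordinates of a uniform element of $\mathcal K$ are independent and uniform on $G$.

Let $\nu(x)=\E_{g\in G}\,\mu_\alpha(x+\lambda g)$. Define the correction
\begin{equation}\label{sigma}
\sigma(x)=\E_{c\in G^r}\,\mu_\alpha^{\otimes r}(x+\lambda c)-\E_{c\in\mathcal K}\,\mu_\alpha^{\otimes r}(x+\lambda c).
\end{equation}
The first term equals $\nu^{\otimes r}(x)$.

\emph{The correction is small.} By balance, $\mu_\alpha=\nu\,(1+f)$, where $|f|\le\eta$ and $\E_gf(x+\lambda g)=0$. Also $\nu\le2\mu_\alpha$. Since $\nu$ is invariant under the shifts $\lambda g$,
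\[
\sigma(x)=-\nu^{\otimes r}(x)\sum_{\emptyset\ne I\subseteq[r]}\E_{c\in\mathcal K}\prod_{i\in I}f(x_i+\lambda c_i).
\]
The terms with $|I|<\delta r$ vanish. Hence $|\sigma|\le2^r\eta^{\delta r}\nu^{\otimes r}\le2^{-r}\mu_\alpha^{\otimes r}$.

\emph{The correction is pure.} Let $\beta$ be a proper subspace of $\alpha$. Either $\lambda|_\beta=0$, or $(\beta,\lambda|_\beta)$ is an earlier test, which $\mu$ passes. In both cases each term of (\ref{sigma}) has $\beta$-marginal $\mu_\beta^{\otimes r}$.

For large $N$, Lemma~\ref{lem:extend} therefore gives an extension with $|\tilde\sigma|\le\frac12(\mu^{n,t})^{\otimes N}$. Its total mass is zero, as the case $\gamma=0$ shows. So $(\mu^{n,t})^{\otimes N}+\tilde\sigma$ is a probability distribution, and it is $3(1+\eta)^r$-balanced. Let $\hat\mu$ be its image when $M$ is applied to every key.

\emph{The new test is passed.} The second term of (\ref{sigma}) has the same image under $M$ as $\mu_\alpha^{\otimes r}$. Hence $\hat\mu_\alpha$ is the image of $\nu^{\otimes r}$, which is invariant under the shifts in direction $\lambda$.

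\emph{Earlier tests are still passed.} Let $(\alpha',\lambda')$ be one of them, so that $\dim\alpha'\le\dim\alpha$. If $\alpha'\ne\alpha$, then $\alpha'\not\supseteq\alpha$ and $\tilde\sigma_{\alpha'}=0$. If $\alpha'=\alpha$, then $\sigma$ is a linear combination of translates of $\mu_\alpha^{\otimes r}$, so it inherits invariance in direction $\lambda'$.

Finally, apply Lemma~\ref{lem:smooth} to $\hat\mu$ with $\Lambda=3(1+\eta)^r$ and accuracy $\eta'$. The result is $(1+\eta')$-balanced and passes the first $j$ tests. Each key has length $k\ell\ge(1-\theta)r\ell$, so the rate is at most
\[
\frac{\rho+2\theta+K^2\log(1+\theta)}{1-\theta}+o(1).
\]
This is below $\rho+\eta'$ for small $\theta$ and large $N$.
\end{proof}

\subsection{Proof of Correctness and Security}
By Lemma~\ref{lem:induct}, some key distribution $\mu$ of rate at most $\rho+\eta$ passes all tests. Taking a power, we may assume that $\ell$ is as large as we wish. Draw $Z_{[K]}$ from $\mu$, and let $Z_\Sigma$ be its index in $\supp\mu$, written with $\lceil\log|\supp\mu|\rceil$ symbols. Set $L=\ell$ and $X_k=W_k+Z_k$. Then $X([K])=W([K])$, which proves (\ref{corr}).

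Let $(\cS,\cT)\in\cP$. Each $Z_s$ with $s\in\cS$ is uniform given the other keys in $\cS\cup\cT$. Hence $Z_\cS$ is uniform given $Z_\cT$, and $W_\cS$ is independent of $(X_\cS,W_\cT,Z_\cT)$. The messages from outside $\cS\cup\cT$ are jointly independent of $(W_{\cS\cup\cT},Z_{[K]})$, because the corresponding inputs are uniform. So $W_\cS$ is independent of $(X,W_\cT,Z_\cT)$. As $X$ determines the sum, (\ref{sec}) follows. Thus $R^*\le\rho$, and Theorem~\ref{thm:main} is proved.

\section{Proof of Theorem \ref{thm:two}}
\subsection{The Family of Pairs}
Let $\mathsf M$ have rank $m\ge1$, and put $R_0=4|E|+8$. Extend $\mathsf M$ to a matroid on a set $D$, with rank function $r$, by adding
\begin{itemize}
\item one parallel copy $e'$ of each $e\in E$ (a copy of a loop is a loop);
\item $4m(|E|+1)-2|E|$ new loops, which is at least $2m(|E|+2)$;
\item $R_0$ disjoint parallel copies of one fixed basis.
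\end{itemize}
Then $|D|=2m(R_0-2)$. The users are $u$, $v$, and the elements of $\cN=D\cup\{a_1,a_2,a_3\}$.

A \emph{$v$-set} is a set $R\subseteq D$ with $|R|=2m$ and $r(R)=m$. A \emph{$u$-set} is either $\{a_i,a_j\}$ with $i\ne j$, or $\{a_i\}\cup C$ with $C\subseteq D$ and $|C|-r(C)=m$. Define
\[
\cP=\big\{\big(\{s\},\,[K]\setminus(R\cup\{s\})\big):\ s\in\{u,v\},\ R\text{ an $s$-set}\big\}.
\]
Write $R^c=\cN\setminus R$, and let $s'$ be the protected user other than $s$. For a zero-sum vector, the conditional entropy that such a pair contributes to (\ref{rho}) is
\begin{equation}\label{cover}
H(Y_s\mid Y_{s'},Y_{R^c})=H(Y(R)\mid Y_{s'},Y_{R^c}).
\end{equation}

\subsection{Proof of $R^*\ge R_0$}
By Theorem~\ref{thm:main}, there is a sequence of zero-sum vectors whose ratios tend to $R^*$. Write each denominator as $2mn$, where $n>0$ is real. Pass to a subsequence along which all joint entropies of the $Y_k$ and their partial sums converge after division by $n$. Denote the limits by $h$, writing a set of users for the corresponding tuple. Then $h([K])=2mR^*$, and by (\ref{cover}),
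\begin{equation}\label{hcover}
h(R\mid s',R^c)\ge h(Y(R)\mid s',R^c)=h(s\mid s',R^c)\ge2m\qquad\text{for every $s$-set }R.
\end{equation}

Order $\cN$ arbitrarily. Let $b_k$ be the limit entropy of $k$ given its predecessors, and let $t=h(u,v\mid\cN)$. Then
\[
2mR^*=t+b(\cN),\qquad b(R)\ge h(R\mid R^c)\quad\text{for all }R\subseteq\cN.
\]
In particular, $b(R)\ge2m$ for every $u$-set and every $v$-set.

Let $O$ be a set of $m$ loops and $B$ a basis. The set $R=\{a_1\}\cup O\cup B$ contains both a $u$-set and a $v$-set. Therefore
\begin{equation}\label{joint}
4m\le h(u\mid R^c)+h(v\mid u,R^c)=h(u,v\mid R^c)\le t+b(R).
\end{equation}
Partition $D$ into $R_0-2$ $v$-sets, each made of a copy of the fixed basis and $m$ other elements, with the first of the form $O\cup B$. Add (\ref{joint}), the bound for $\{a_2,a_3\}$, and the bounds for the other parts. This gives
\[
2mR^*\ge4m+2m+2m(R_0-3)=2mR_0 .
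\]

\subsection{Equality Forces an Almost Multilinear Matroid}
Suppose $R^*=R_0$. We first show that the entropies of partial sums reproduce the matroid.

\begin{lemma}\label{lem:sums}
We have $h(C)=|C|$ for all $C\subseteq D$. If $C$ contains at least $m$ loops, then $h(Y(C))=m+r(C)$.
\end{lemma}

\begin{proof}
All the bounds just added are tight, for every order, every such partition, and every labeling of the $a_i$. So $b_{a_i}+b_{a_j}=2m$ for $i\neq j$, and $b_{a_i}=m$.

Given distinct $e,f\in D$, choose the $R_0-2$ basis copies and $O$ to avoid them, and place $e$ and $f$ in the second and third parts. Exchanging them gives another valid partition, so $b_e=b_f$. Thus $b_e=1$ on $D$, and $t=m$. Since the order was arbitrary, $h$ is additive on $\cN$ with these weights.

Summing (\ref{hcover}) over a partition gives $h(D\mid u,a_1,a_2,a_3)\ge|D|$. Consequently, in the limit, each $Y_C$ with $C\subseteq D$ is independent of $(Y_u,Y_{C^c})$. Put
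\[
\varphi(C)=h(Y(C)),\qquad\psi(C)=h(v\mid C^c).
\]
Independence shows that $\varphi$ is monotone and that $\varphi(C)=h(v\mid u,C^c)\le\psi(C)$. The function $\psi$ is monotone, and it is submodular because $h$ is additive on $\cN$. Also $\psi(\emptyset)=t=m$.

If $|C|-r(C)=m$, then (\ref{hcover}) for $\{a_1\}\cup C$ gives $h(C\mid v,C^c)\ge2m-h(a_1)=m$. By the chain rule, $\psi(C)+h(C\mid v,C^c)=|C|+m$. Hence
\begin{equation}\label{null}
\psi(C)\le m+r(C)\qquad\text{whenever }|C|-r(C)=m.
\end{equation}

Now let $C$ contain a set $O$ of $m$ loops. Take a maximal independent set $I\subseteq C$ and extend it to a basis $B$. By (\ref{hcover}),
\[
\varphi(C)\ge\varphi(O\cup I)\ge\varphi(O\cup B)-|B\setminus I|\ge m+|I|.
\]
With (\ref{null}), this also gives $\psi(O\cup I)=m+|I|$.

By (\ref{null}), $\psi(O)=\psi(\emptyset)$, so adding an element $o\in O$ to a set never increases $\psi$. For $e\in C\setminus(O\cup I)$, apply (\ref{null}) to $(O\setminus\{o\})\cup I\cup\{e\}$. It follows that adding $e$ to $O\cup I$ does not increase $\psi$. Submodularity now gives $\varphi(C)\le\psi(C)=m+|I|$.
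\end{proof}

To pass from sums to subspaces we use two published results. For random variables in a finite $\F_p$-vector space, let $d[A;B]=H(A'-B')-\frac12H(A)-\frac12H(B)$, where $A',B'$ are independent copies.
\begin{itemize}
\item Entropic Balog--Szemer\'edi--Gowers lemma \cite[Lemma A.2]{GGMT1}: for jointly distributed $A,B$ and $S=A+B$,
\[
\sum_z\Pr(S=z)\,d[(A|S=z);(B|S=z)]\le3I(A;B)+2H(S)-H(A)-H(B).
\]
\item Entropic polynomial Freiman--Ruzsa theorem \cite[Theorem 1.3]{GGMT2}: for any $A,B$ there is a subspace $V$ with $d[A;U_V]\le C_p\,d[A;B]$. Here $U_V$ is uniform on $V$, and $C_p$ depends only on $p$.
\end{itemize}
Note that $d[A;U_V]=H(A\bmod V)+\frac12(\log|V|-H(A))$ and $H(A)\le H(A\bmod V)+\log|V|$. So both $H(A\bmod V)$ and $\log|V|-H(A)$ are at most $2d[A;U_V]$.

Choose pairwise disjoint sets $C_i,C_i'\subseteq D$ for $i\in E\cup\{0\}$. Each contains $m$ new loops. In addition, $C_e$ contains $e$ and $C_e'$ contains $e'$. Put $A_i=Y(C_i)$, $B_i=Y(C_i')$, and $A=(A_i)_i$. Below, $o(n)$ denotes a quantity whose ratio to $n$ tends to zero along the sequence.

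By Lemma~\ref{lem:sums}, $I(A_i;B_i)=o(n)$, and the entropies of $A_i$, $B_i$, and $A_i+B_i$ agree up to $o(n)$. In particular, $I(A_i;A_i+B_i)=o(n)$. Given $A$, draw variables $\Omega_i$ independently, where $\Omega_i$ follows the conditional law of $A_i+B_i$ given $A_i$. Applying the two results for each value of $\Omega_i$ gives subspaces $V_i$, determined by $\Omega_i$, with
\[
H(A_i\bmod V_i\mid\Omega_i)=o(n),\qquad\E\log|V_i|\le H(A_i)+o(n).
\]
Let $\Theta=(\Omega_i,A_i\bmod V_i)_i$. Then
\[
I(\Theta;A)\le\sum_iI(\Omega_i;A_i)+\sum_iH(A_i\bmod V_i\mid\Omega_i)=o(n).
\]
Given $\Theta$, the vector $A$ lies in a known coset of $\prod_iV_i$. Its average divergence from the uniform law on that coset is
\[
\sum_i\E\log|V_i|-H(A\mid\Theta)\le\sum_iH(A_i)-H(A)+o(n)=o(n).
\]
Divergence cannot increase under a summation map. Therefore, for every $C\subseteq E$,
\[
\E\log\Big|V_0+\sum_{e\in C}V_e\Big|=H\Big(A_0+\sum_{e\in C}A_e\Big)+o(n)=n\,(m+r(C))+o(n).
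\]
Subtracting the case $C=\emptyset$ shows that the expected rank function of the subspaces $(V_e+V_0)/V_0$, suitably scaled, tends to $r$. Approximate the probabilities in this expectation by rationals and take direct sums. This proves that $\mathsf M$ is almost multilinear over $\F_p$.

\subsection{Achievable Scheme for an Almost Multilinear Matroid}
Take subspaces $V_e$ approximating $\mathsf M$. Put $c=\max_e\dim V_e$ and $d=\dim\sum_eV_e=mc+o(c)$. Represent $V_e$ as the column space of a $d\times c$ matrix $F_e$. Give parallel copies the same matrix and new loops the zero matrix. Writing $F_C$ for horizontal concatenation, we have $\rank F_C=c\,r(C)+o(c)$ for all $C\subseteq D$.

Work over a large finite extension $\F$ of $\F_q$. By the Schwartz--Zippel lemma, there are $d\times c$ matrices $G_e$ with
\[
\rank\begin{bmatrix}F_C\\G_C\end{bmatrix}=\min(c|C|,\ \rank F_C+d)\qquad\text{for all }C\subseteq D.
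\]
Choose distinct $\xi_1,\xi_2,\xi_3\in\F$. Let $N_e\in\F^c$ and $S_0,S_1,S_2,S_3\in\F^d$ be independent and uniform. Set
\begin{align*}
Y_e&=(F_eN_e,\ G_eN_e),&Y_v&=-(0,S_0)-Y(D),\\
Y_{a_i}&=(S_i,\ \xi_iS_i),&Y_u&=(0,S_0)-Y_{a_1}-Y_{a_2}-Y_{a_3}.
\end{align*}
This vector is zero-sum. In symbols of $\F$, its entropy is at most $c|D|+4d=2mcR_0+o(c)$. We evaluate the right side of (\ref{cover}) in the three cases.
\begin{itemize}
\item For a $v$-set $R$, it is $\min(2mc,\rank F_R+d)=2mc+o(c)$.
\item For $\{a_i,a_j\}$, it is $2d=2mc+o(c)$.
\item For $\{a_i\}\cup C$, the conditioning reveals exactly $F_CN_C$ about $(S_i,N_C)$, since $S_0$ masks the second half of $Y_v$. The value is $d+\min(c|C|-\rank F_C,\ d)=2mc+o(c)$.
\end{itemize}
Hence $\rho\le R_0$, and Theorem~\ref{thm:main} completes the proof of Theorem~\ref{thm:two}.

\begin{remark}\label{rem:uniform}
Let $L$ be the least of these conditional entropies, in symbols of $\F$. If $\F$ is large, applying a generic linear map $\F^{2d}\to\F^L$ to all $Y_k$ already gives perfectly secure keys. So Theorem~\ref{thm:two} remains true if the source key is required to be uniform.
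\end{remark}

\section{Proof of the Corollaries}
\subsection{Proof of Corollary \ref{cor:helper}}
Any finite random variables $Y_1,\dots,Y_{K-1}$ can be embedded in some $\F_q^\ell$ and completed by $Y_K=-Y([K-1])$. This does not change their joint entropy, and $Y_K$ does not occur in the denominator of (\ref{rho}). The formula follows by scaling and continuity. The minimum is attained because $0\le h(A)\le h([K-1])$ for all $A$.

\subsection{Proof of Corollary \ref{cor:hard}}
Part (a) follows from Theorem~\ref{thm:two} and the next lemma. Its construction is the partial Dowling geometry of \cite{KY}. The approximation lemma used there is stated in characteristic zero, so we give a proof for $\F_p$.

\begin{lemma}
For each prime $p$, it is undecidable whether a given matroid is almost multilinear over $\F_p$.
\end{lemma}

\begin{proof}
There is a finitely presented torsion-free sofic group $\Gamma$ with undecidable word problem; see \cite[Section 2]{KY}, where this is derived from a construction of Baumslag, Gildenhuys, and Strebel. Soficity provides maps $\pi$ from $\Gamma$ to the permutations of $[c]$, along a sequence $c\to\infty$, with two properties. For fixed $g,g'$, the permutations $\pi(g)\pi(g')$ and $\pi(gg')$ differ at $o(c)$ points. For fixed $g\ne1$, the permutation $\pi(g)$ has $o(c)$ fixed points. Permutations and matrices act on the right.

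Given a word, we compute a presentation of $\Gamma$ whose generators include $1$ and a symbol $w$ for that word. By adding generators for inverses and prefixes, we make every relation have the form $gg'=g''$. We include the relations $g1=g$ and $1g=g$ for every generator $g$.

Take a ground set consisting of $f_1,f_2,f_3$ and three elements $g_{12},g_{23},g_{13}$ for each generator. Consider the finitely many matroids on this set that satisfy
\begin{equation}\label{dowling}
\begin{gathered}
r(f_1,f_2,f_3)=3,\qquad r(f_i,g_{ij})=r(f_j,g_{ij})=r(f_i,f_j,g_{ij})=2,\\
r(g_{12},g'_{23},g''_{13})=2\ \text{ for each relation }gg'=g'',\qquad r(1_{12},w_{12})=2 .
\end{gathered}
\end{equation}
It suffices to show that one of them is almost multilinear over $\F_p$ if and only if $w\ne1$.

In $(\F_p^c)^3$, write $x^{(i)}$ for the vector $x$ placed in summand $i$. For a $c\times c$ matrix $A$, let $L_{ij}(A)=\{x^{(i)}-(xA)^{(j)}:x\in\F_p^c\}$. Then
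\begin{align*}
\dim\big(L_{12}(A)+L_{23}(A')+L_{13}(A'')\big)&=2c+\rank(AA'-A''),\\
\dim\big(L_{12}(A)+L_{12}(A')\big)&=c+\rank(A-A').
\end{align*}

Suppose subspaces approximate a matroid satisfying (\ref{dowling}). After discarding a negligible number of dimensions, the spaces of $f_1,f_2,f_3$ are independent copies of $\F_p^c$. The space of $g_{ij}$ has a subspace of codimension $o(c)$ that lies in the sum of summands $i,j$ and meets each of them trivially. So, at a cost of $o(c)$ in all ranks, we may replace it by $L_{ij}(A_{g,ij})$ with $A_{g,ij}$ invertible. Choose bases so that $A_{1,12}=A_{1,23}=I$.

Write $\approx$ for equality up to rank $o(c)$. Sequences of invertible matrices modulo $\approx$ form a group. The relations $g1=g=1g$ give $A_{g,12}\approx A_{g,13}\approx A_{g,23}$; call this class $A_g$. The other relations show that $g\mapsto A_g$ defines a homomorphism on $\Gamma$. Since $\rank(A_w-I)=c-o(c)$, we have $w\ne1$.

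Conversely, let $w\ne1$. Assign summand $i$ to $f_i$ and $L_{ij}(\pi(g))$ to $g_{ij}$, using permutation matrices. Fix a subset $C$ of the ground set. Its elements $g_{ij}$ form a labeled multigraph on $\{1,2,3\}$. Lift it to $\{1,2,3\}\times[c]$ by joining $(i,x)$ to $(j,x\pi(g))$. The codimension of the span of $C$ is the number of lifted components that meet no layer $i$ with $f_i\in C$. A component of the multigraph contributes to this number as follows.
\begin{itemize}
\item If it contains some $i$ with $f_i\in C$, it contributes $0$.
\item Otherwise, if all its closed walks have product $1$ in $\Gamma$, it contributes $c-o(c)$. Indeed, a spanning tree lifts to $c$ components, and only $o(c)$ other lifted edges join different ones.
\item Otherwise, it contributes $o(c)$. Some closed walk has a product of infinite order. Each fixed positive power of its permutation has $o(c)$ fixed points, so the permutation has $o(c)$ cycles.
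\end{itemize}
Thus all ranks divided by $c$ tend to integers. The limit is a matroid that is almost multilinear over $\F_p$, and the same count shows that it satisfies (\ref{dowling}).
\end{proof}

For (b) and (c), we use the Fano and non-Fano matroids, each of rank $3$ on seven elements. The first is linear over $\F_2$, and the second over every field of odd characteristic. By \cite{BKL}, the first violates a linear rank inequality valid in odd characteristic, and the second violates one valid in characteristic $2$. Such inequalities pass to limits. Applying Theorem~\ref{thm:two} to the Fano matroid, we get $R^*=36$ for $p=2$ and $R^*>36$ for odd $p$. This proves (b).

For (c), take the one of these two matroids that is not almost multilinear over $\F_p$, on the ground set $[7]$. Let $K=8$, and impose $(\{s\},\cT)$ whenever $s\in[7]$ is outside the closure of $\cT\subseteq[7]$. By the chain rule, every $h$ feasible in Corollary~\ref{cor:helper} satisfies
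\[
h(A)\ge r(A),\qquad h([7])-h(A)\ge3-r(A)\qquad(A\subseteq[7]).
\]
The rank function $r$ is itself feasible, because the matroid is linear over some finite field. So $R^*=3$.

For a linear scheme, the vector $Y$ of Section~\ref{sec:converse} is uniform on an affine subspace given $X$. Hence $h(A)=H(Y_A\mid X)/L$ is a multiple of the rank function of a subspace arrangement in characteristic $p$. By (\ref{c1}) and (\ref{c2}), it is feasible, and $h([7])$ is at most the key rate. Linear rates tending to $3$ would force $h\to r$, a contradiction.

\section{Discussion}
We have determined the optimal key rate of weakly secure summation for arbitrary pairs of security and colluding sets. Two features of the product model carry over: additive masking is optimal, and each message need only be as long as an input. The linear program, the independence of the field, and the sufficiency of linear schemes do not carry over.

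Two questions are not settled here. First, the source key constructed for Theorem~\ref{thm:main} has fixed length but is in general not uniform, as the model permits. We do not know whether an exactly uniform source key can cost more, although Remark~\ref{rem:uniform} shows that Theorem~\ref{thm:two} is unaffected. Second, formula (\ref{rho}) gives a computable sequence of upper bounds converging to $R^*$. Corollary~\ref{cor:hard} rules out testing equality, but does not say whether $R^*$ can be computed to a prescribed accuracy.

\end{document}
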